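\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,graphicx,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\cG{\mathcal{G}}
\def\cN{\mathcal{N}}
\def\cE{\mathcal{E}}
\def\cO{\mathcal{O}}
\def\bx{\mathbf{x}}
\def\norm#1{\left\|#1\right\|}
\def\ip#1{\left\langle#1\right\rangle}
\def\prox#1{\mathbf{prox}_{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}
\title{Linearized ADMM Has Smoothed Polynomial Complexity for Composite Convex Consensus Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

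\begin{abstract}
Consider $N$ agents on a connected graph who minimize the sum of their private composite convex functions on $\R^n$. The distributed linearized ADMM of Aybat, Wang, Lin and Ma, called DPGA, has an $\cO(1/t)$ ergodic rate, which cannot be improved in the worst case. We show that this worst case is unstable. Take arbitrary composite convex functions, and give each a Gaussian shift and a Gaussian linear term of relative size $\rho$. With probability $1-\delta$, the last iterate of DPGA converges linearly from the first iteration on, at a rate polynomial in $n$, $N$, $1/\rho$, $1/\delta$ and the scale parameters of the problem. A restarted variant needs $\cO\big(\frac{nN}{\rho\delta}\Theta\log\frac1\epsilon\big)$ communication rounds, where $\Theta$ grows as the square root of the network condition number. No strong convexity, polyhedrality or strict complementarity is assumed. Analogous bounds hold for linearized ADMM and the primal-dual hybrid gradient method on general convex programs, including semidefinite programs. They follow from one theorem: under Gaussian noise of standard deviation $\sigma$, every monotone inclusion satisfies, with probability $1-\delta$, an error bound on a compact convex set $K$ with constant $\cO(w(K)/(\sigma\delta))$, where $w(K)$ is the Gaussian width. As $\delta\to0$, this is sharp for every $K$.
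\end{abstract}

\section{Introduction}
Suppose that the agents $\cN=\{1,\ldots,N\}$, $N\ge2$, exchange messages along the edges of a connected undirected graph $\cG=(\cN,\cE)$, and that only agent $i$ knows the function $\Phi_i\triangleq\xi_i+f_i$.
\begin{assumption}\label{as:1}
For $i\in\cN$, $\xi_i:\R^n\to\R\cup\{+\infty\}$ is proper, closed and convex, and $f_i:\R^n\to\R$ is convex with an $L_i$-Lipschitz gradient, $L_i>0$.
\end{assumption}
The agents can evaluate $\prox{\xi_i}$ and $\nabla f_i$, and they want to solve
\begin{equation}\label{eq:consensus}
\min_{\bx=[x_i]_{i\in\cN}}\Big\{\sum_{i\in\cN}\Phi_i(x_i):\ x_i=x_j,\ \forall\,(i,j)\in\cE\Big\}.
\end{equation}
Aybat, Wang, Lin and Ma~\cite{awlm} analyzed a linearized alternating direction method of multipliers, PG-ADMM, and derived from it the node-based algorithm DPGA for \eqref{eq:consensus}. They proved that the averaged iterates are $\epsilon$-optimal and $\epsilon$-feasible after $\cO(1/\epsilon)$ rounds.

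Worst-case analysis cannot go further. In high dimension, methods of this kind need $\Omega(1/\epsilon)$ rounds~\cite{as,ox}. The last iterates of splitting methods can converge arbitrarily slowly~\cite{dy}, and agent-specific non-smooth terms rule out a uniform linear rate even under strong convexity~\cite{arys}. Yet these methods are routinely run without averaging, as in the experiments of~\cite{awlm}, and linear convergence is often observed. The usual explanation assumes an \emph{error bound}, whose constant can be arbitrarily large or infinite. This leaves open how fast the methods are on a typical convex problem.

We answer this question in the smoothed model of Spielman and Teng~\cite{st}. An adversary chooses any functions satisfying Assumption~\ref{as:1}, and the agents receive
\begin{equation}\label{eq:pert}
\tilde\Phi_i(x)\triangleq\Phi_i(x+a_i)-v_i^\top x,
\end{equation}
where $a_i$ and $v_i$ are small independent Gaussian vectors. For a general linearly constrained program, the corresponding model perturbs only the right-hand side and the linear cost.

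Our contributions are the following. 1) We prove that every monotone inclusion satisfies an error bound after such a perturbation, with a constant governed by a Gaussian width and by no property of the operator (Theorem~\ref{thm:eb}). 2) We deduce global linear convergence at a polynomial rate for forward-backward iterations, and hence for PG-ADMM, the primal-dual hybrid gradient method (PDHG) and Douglas--Rachford splitting (Section~\ref{sec:admm}). 3) We obtain $\log(1/\epsilon)$ round bounds for DPGA and for a restarted variant, with explicit dependence on the topology (Theorem~\ref{thm:dpga}). 4) We show that the error bound and the general restarted iteration bound are sharp up to absolute constants, and that neither $a_i$ nor $v_i$ can be dropped (Section~\ref{sec:tight}).

As always in smoothed analysis, the guarantees concern the perturbed instance. They improve on the $\cO(1/\epsilon)$ bound when the required accuracy is much finer than the noise.

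\begin{table}[t]
\centering
\caption{Guarantees for ADMM and related first-order methods}\label{tab}
\resizebox{\textwidth}{!}{
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Reference}&\textbf{problem class}&\textbf{random data}&\textbf{iterations}\\ \hline
\cite{awlm}&composite convex&none&$\cO(1/\epsilon)$, ergodic\\ \hline
\cite{slywy}&smooth and strongly convex&none&$\cO(\log(1/\epsilon))$\\ \hline
\cite{yh,lfp}&piecewise linear-quadratic&none&linear rate, no polynomial bound\\ \hline
\cite{kjy,dly}&conic, with regularity conditions&none&local linear rate\\ \hline
\cite{ans}&matrix games&perturbed payoffs&polynomial $\times\log(1/\epsilon)$\\ \hline
\cite{xiong}&linear programs&random instance&polynomial $\times\log(1/\epsilon)$\\ \hline
This paper&composite convex&perturbed cost and right-hand side&polynomial $\times\log(1/\epsilon)$\\ \hline
\end{tabular}}
\end{table}

\subsection{Notation}
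We write $\norm{\cdot}$ for the Euclidean and spectral norms, and $\norm{z}_P^2\triangleq z^\top Pz$. The vector $Z$ is standard Gaussian in $\R^m$, with density $\varphi$. A compact convex set $K\subset\R^m$ has support function $h_K(p)\triangleq\max_{z\in K}\ip{p,z}$ and \emph{Gaussian width} $w(K)\triangleq\E h_K(Z)$. The width is translation invariant. It is at most $R\sqrt m$ if $K$ lies in a ball of radius $R$, and at most $\sqrt{2\ln m}$ for the unit simplex. A set-valued operator $T$ is \emph{monotone} if $\ip{q-q',z-z'}\ge0$ whenever $q\in Tz$ and $q'\in Tz'$.

\subsection{Related work}
Table~\ref{tab} lists the closest algorithmic results. Decentralized ADMM converges linearly for smooth, strongly convex functions~\cite{slywy}. More generally, it is well known that an error bound makes an averaged iteration converge linearly~\cite{lfpey}. Such bounds hold for piecewise linear-quadratic problems~\cite{yh,lfp}, with Hoffman-type constants. For semidefinite and conic programs, local linear rates are known under regularity conditions~\cite{kjy,dly}, and regions of slow convergence are studied in~\cite{ky}. The use of restarts to exploit an error bound is taken from Applegate et al.~\cite{ahll}, and its anchored form from Lu and Yang~\cite{ly}. What is new here is the error bound itself.

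Qualitative genericity is classical. Mignot~\cite{mignot} proved that a maximal monotone operator is differentiable almost everywhere in the interior of its domain. This gives a finite local error bound for almost every perturbation. Alberti and Ambrosio~\cite{aa} proved bounded-variation estimates for monotone maps, with dimension-dependent constants, and Drusvyatskiy, Ioffe and Lewis~\cite{dil} described generic semi-algebraic problems. Theorem~\ref{thm:eb} is a quantitative form of this consequence of Mignot's theorem, with the optimal dependence on dimension. Bounding difference quotients by a maximal function of the derivative is a standard device, but the usual covering arguments lose a factor exponential in the dimension. Following an idea of Stein and Str\"omberg~\cite{ss}, we use the maximal ergodic theorem instead.

Smoothed bounds are known for the simplex method~\cite{st}, the perceptron~\cite{bd} and condition numbers of linear programs~\cite{dst}. Beier and V\"ocking~\cite{bv} bound the gap between the two best solutions of a perturbed binary program, which is a discrete relative of Theorem~\ref{thm:eb}. Closest to this paper, Anagnostides and Sandholm~\cite{ans} proved smoothed polynomial bounds for gradient methods in matrix games by controlling an error bound, and Xiong~\cite{xiong} proved a polynomial bound for restarted PDHG on random linear programs. Both analyses are polyhedral. We know of no earlier polynomial bound of this kind for splitting methods on general convex problems.

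\section{An Error Bound for Perturbed Monotone Inclusions}\label{sec:eb}
\begin{definition}
Let $T$ be a monotone operator on $\R^m$, and let $K$ be nonempty, compact and convex. For $p\in\R^m$, let $\kappa_{T,K}(p)\in[0,\infty]$ be the infimum of all $\kappa\ge0$ such that
\begin{equation}\label{eq:eb}
\norm{z-z^*}\le\kappa\norm{q-p}\qquad\text{whenever } z,z^*\in K,\quad p\in Tz^*,\quad q\in Tz.
\end{equation}
\end{definition}
Thus \eqref{eq:eb} bounds the distance to a solution of $p\in Tz^*$ by the residual, in all directions and at all scales at once.

\noindent\emph{Preliminaries:} We use three classical facts.
\begin{itemize}
\item[(F1)] \cite[Ch.~II]{brezis} A monotone operator with domain in $K$ has a maximal monotone extension with domain in $K$, and this extension is surjective. If $S$ is maximal monotone and $\eta>0$, then $S_\eta\triangleq(S^{-1}+\eta I)^{-1}$ is everywhere defined, monotone and $\eta^{-1}$-Lipschitz. For $p\in\dom S$, $S_\eta(p)$ tends to the least-norm element of $S(p)$ as $\eta\to0$.
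\item[(F2)] \cite{pisier} If $F:\R^m\to\R$ is smooth and Lipschitz, then $\E|F(Z)-\E F(Z)|\le\sqrt{\pi/2}\;\E\norm{\nabla F(Z)}$.
\item[(F3)] \cite[Sec.~VIII.7]{ds} Let $O_sF(p)\triangleq\E F(e^{-s}p+\sqrt{1-e^{-2s}}\,Z)$ be the Ornstein--Uhlenbeck semigroup, and let $MF(p)\triangleq\sup_{\tau>0}\frac1\tau\int_0^\tau O_sF(p)\,ds$. For bounded continuous $F\ge0$, the maximal ergodic theorem gives $\Prob(MF(Z)>t)\le2\,\E F(Z)/t$.
\end{itemize}

We first treat a smooth solution map. In the next two lemmas, $0\in K\ne\{0\}$, and $S:\R^m\to K$ is smooth and monotone with bounded Jacobian $J$. Monotonicity gives $J+J^\top\succeq0$, so $\tr J\ge0$. Define
\[
F\triangleq\norm J+\tr J,\qquad R_K\triangleq\max_{z\in K}\norm z.
\]
Since $h_K(Z)\ge\max\{0,\ip{Z,z}\}$ for every $z\in K$, we have $R_K\le\sqrt{2\pi}\,w(K)$.

The trace controls only the symmetric part of $J$, whereas saddle-point problems also produce a skew-symmetric part. We control the whole Jacobian through volume.

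\begin{lemma}\label{lem:jac}
$\E F(Z)\le54\,w(K)$.
\end{lemma}
\begin{proof}
Gaussian integration by parts gives $\E\tr J(Z)=\E\ip{S(Z),Z}\le w(K)$.

For $t>0$ let $\Psi_t(p)\triangleq p+S(p)/t$. This map is injective by monotonicity. Moreover,
\[
\norm{(I+J/t)u}^2\ge\norm u^2+\norm{Ju}^2/t^2\qquad\text{for all }u.
\]
Hence every singular value of $I+J/t$ is at least $1$, and the largest is at least $\norm J/t$. It follows that $|\det(I+J/t)|\ge\norm J/t$.

Let $t_j\triangleq2^{j+1}R_K$. Partition $\R^m$ into $W_0\triangleq\{h_K\le t_0\}$ and $W_j\triangleq\{t_j/2<h_K\le t_j\}$ for $j\ge1$. For $p\in W_j$,
\[
\frac{\varphi(\Psi_{t_j}(p))}{\varphi(p)}=\exp\Big(-\frac{\ip{p,S(p)}}{t_j}-\frac{\norm{S(p)}^2}{2t_j^2}\Big)\ge e^{-9/8}\ge\frac14 .
\]
The change of variables formula therefore yields
\[
\int_{W_j}\norm J\varphi\,dp\le4t_j\,\Prob\big(Z\in\Psi_{t_j}(W_j)\big).
\]
For $j=0$ the right side is at most $8R_K$. For $j\ge1$ and $p\in W_j$, the fact that $h_K$ is $R_K$-Lipschitz gives $h_K(\Psi_{t_j}(p))>t_j/2-R_K^2/t_j\ge t_j/4$. Since $\sum_jt_j\mathbf 1\{t_j<4h\}\le8h$ for every $h\ge0$,
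\[
\E\norm{J(Z)}\le8R_K+4\sum_{j\ge1}t_j\,\Prob\big(h_K(Z)>t_j/4\big)\le8R_K+32\,w(K)\le53\,w(K).\qedhere
\]
\end{proof}

The next lemma turns averaged information on $J$ into a bound at every point $y$. It uses monotonicity to compare $S(y)$ with a Gaussian average of $S$.

\begin{lemma}\label{lem:point}
Fix $p$, and let $\mu\triangleq\max\{2MF(p),\ h_K(p)+h_K(-p),\ R_K\}$. Then $\norm{S(y)-S(p)}\le360\,\mu\norm{y-p}$ for all $y\in\R^m$.
\end{lemma}
\begin{proof}
Let $\alpha\triangleq\norm{y-p}>0$. If $\alpha>1/20$, then $\norm{S(y)-S(p)}\le2R_K\le40\mu\alpha$. So assume $\alpha\le1/20$, and put $\tau\triangleq200\alpha^2\le1/2$. By the definition of $MF$, some $s\in[\tau/2,\tau]$ satisfies $O_sF(p)\le\mu$. Define
\[
r\triangleq\sqrt{1-e^{-2s}},\qquad X\triangleq e^{-s}p+rZ,\qquad \bar S\triangleq\E S(X),\qquad V\triangleq S(X)-\bar S .
\]
Since $s\le r^2\le2s$, we have $10\alpha\le r\le20\alpha$. Since $\E F(X)\le\mu$, fact (F2) gives
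\begin{equation}\label{eq:poinc}
\E\tr J(X)\le\mu,\qquad\E|\ip{u,V}|\le1.26\,r\mu\norm u\quad\text{for all }u.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\norm{S(y')-\bar S}\le9r\mu\qquad\text{whenever }\norm{y'-p}\le r/10 .
\end{equation}
Applying \eqref{eq:claim} to $y'=y$ and to $y'=p$ gives $\norm{S(y)-S(p)}\le18r\mu\le360\mu\alpha$, as required.

To prove \eqref{eq:claim}, write $y'=p+ru$ with $\norm u\le1/10$. Write $\bar S-S(y')=\beta\omega$ with $\beta\ge0$ and $\norm\omega=1$, and let
\[
Y\triangleq\ip{S(X)-S(y'),\,Z-u}=\ip{V+\beta\omega,\,Z-u}.
\]
We have $X-y'=r(Z-u)-(1-e^{-s})p$ and $1-e^{-s}\le r^2$. As $S$ is monotone and takes values in $K$,
\[
rY\ge(1-e^{-s})\ip{S(X)-S(y'),p}\ge-r^2\big(h_K(p)+h_K(-p)\big).
\]
Thus $Y+r\mu\ge0$. Integration by parts gives $\E Y=r\,\E\tr J(X)-\beta\ip{\omega,u}\le r\mu+\beta/10$. The variable $\zeta\triangleq\ip{\omega,Z}$ is standard normal and $\E\sin\zeta=0$, so
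\begin{equation}\label{eq:upper}
\E[Y\sin\zeta]=\E[(Y+r\mu)\sin\zeta]\le\E[Y+r\mu]\le2r\mu+\beta/10 .
\end{equation}
On the other hand, a second integration by parts gives
\[
\E[Y\sin\zeta]=r\,\E[\tr J(X)\sin\zeta]+\E[\ip{\omega,V}\cos\zeta]+\beta\,\E\cos\zeta-\E[\ip{u,V}\sin\zeta].
\]
By \eqref{eq:poinc} and $\E\cos\zeta=e^{-1/2}>0.6$, this is at least $0.6\beta-2.4\,r\mu$. Together with \eqref{eq:upper} we get $\beta/2\le4.4\,r\mu$, which proves \eqref{eq:claim}.
\end{proof}

We can now prove the main theorem. We have not optimized its constant $C_0\triangleq10^5$.

\begin{theorem}\label{thm:eb}
Let $T$ be any monotone operator on $\R^m$, and let $K$ be nonempty, compact and convex. Let $p$ be Gaussian with arbitrary mean and with covariance $\succeq\sigma^2I$, $\sigma>0$. Then for every $t>0$,
\[
\kappa_{T,K}(p)\le t\qquad\text{with probability at least}\quad1-\frac{C_0\,w(K)}{\sigma t}.
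\]
\end{theorem}
\begin{proof}
We may assume that $K$ is not a single point and, after a translation, that $0\in K$. Restrict $T$ to $K$ and replace it by the extension in (F1). This cannot decrease $\kappa_{T,K}$. Now $S\triangleq T^{-1}$ is maximal monotone, is defined on all of $\R^m$, and takes values in $K$. Its graph is closed, so the set $B\triangleq\{\kappa_{T,K}>t\}$ is a countable union of compact sets and is measurable.

Write $p=p'+\sigma Z$ with $p'$ independent of $Z$. By conditioning on $p'$ and replacing $T$ by $(T-p')/\sigma$, we reduce to the case $p=Z$ and $\sigma=1$.

Let $S^k$ be the convolution of $S_{1/k}$ with a smooth probability density supported in the ball of radius $k^{-2}$. Then $S^k$ is smooth, monotone and $K$-valued, has a bounded Jacobian, and is uniformly within $1/k$ of $S_{1/k}$. Let
\[
B_k\triangleq\big\{p:\ \norm{S^k(y)-S^k(p)}>t\norm{y-p}\ \text{for some }y\big\}.
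\]
By Lemma~\ref{lem:point}, at each point of $B_k$ one of the three terms defining $\mu$ exceeds $t/360$. We apply (F3) and Lemma~\ref{lem:jac} to the first term, and Markov's inequality to the other two. This gives
\[
\Prob(Z\in B_k)\le\big(2\cdot54\cdot720+2\cdot360+360\sqrt{2\pi}\big)\frac{w(K)}t\le\frac{C_0w(K)}t .
\]

Fix $p\in B$, and let $z^\circ$ be the least-norm element of $S(p)$. There are $q$ and $z\in S(q)$ with $\norm{z-z^\circ}>t\norm{q-p}$. Indeed, if $S(p)=\{z^\circ\}$, this is the definition of $B$; otherwise take $q=p$. By (F1), $S^k(p)\to z^\circ$. Also $S_{1/k}(q+z/k)=z$, so $S^k(q+z/k)\to z$. Hence $p\in B_k$ for all large $k$, and Fatou's lemma completes the proof.
\end{proof}

\section{Smoothed Complexity of Proximal Gradient ADMM}\label{sec:admm}
\subsection{Convergence rate of forward-backward iterations}
\begin{assumption}\label{as:2}
$P\succ0$ and $T=T_0+T_1$, where $T_0$ is maximal monotone on $\R^m$, and $T_1:\R^m\to\R^m$ satisfies $\ip{T_1z-T_1z',z-z'}\ge\norm{T_1z-T_1z'}_{P^{-1}}^2$ for all $z,z'$.
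\end{assumption}
For a given $p$, let $Uz$ be the unique point $z^+$ such that
\begin{equation}\label{eq:fb}
P(z-z^+)-T_1z+p\in T_0z^+ .
\end{equation}
The fixed points of $U$ are the solutions of $p\in Tz^*$. The \emph{plain} method is $z^{k+1}=Uz^k$. The \emph{restarted} method runs a sequence of epochs, each starting from the output of the previous one. An \emph{epoch of length $\tau$} started at $z$ computes
\begin{equation}\label{eq:epoch}
y^0=z,\qquad y^j=\tfrac1{j+1}\,z+\tfrac j{j+1}\,Uy^{j-1}\quad(1\le j<\tau),
\end{equation}
and outputs $Uy^{\tau-1}$. It evaluates $U$ exactly $\tau$ times. Lieder~\cite{lieder} proved that if $U$ is nonexpansive in a Hilbert norm and $Uz^*=z^*$, then in that norm
\begin{equation}\label{eq:lieder}
\norm{y^j-Uy^j}\le2\norm{z-z^*}/(j+1).
\end{equation}
The following lemma is standard.

\begin{lemma}\label{lem:fb}
Under Assumption~\ref{as:2}, for all $z$ and $z'$,
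\begin{equation}\label{eq:fejer}
\norm{Uz-Uz'}_P^2\le\norm{z-z'}_P^2-\tfrac12\norm{(z-Uz)-(z'-Uz')}_P^2 .
\end{equation}
Moreover, some $q\in T(Uz)$ satisfies $\norm{q-p}_{P^{-1}}\le\norm{z-Uz}_P$.
\end{lemma}
\begin{proof}
The substitution $(z,T,p)\mapsto(P^{1/2}z,\,P^{-1/2}TP^{-1/2},\,P^{-1/2}p)$ reduces the claim to $P=I$. Let $\Delta=z-z'$, $\Delta^+=Uz-Uz'$ and $u=T_1z-T_1z'$. Monotonicity of $T_0$ gives $\ip{\Delta-\Delta^+-u,\Delta^+}\ge0$, that is,
\[
\norm{\Delta^+}^2\le\norm\Delta^2-\norm{\Delta-\Delta^+}^2-2\ip{u,\Delta^+}.
\]
Since $-2\ip{u,\Delta^+}\le-2\norm u^2+2\ip{u,\Delta-\Delta^+}\le\frac12\norm{\Delta-\Delta^+}^2$, we obtain \eqref{eq:fejer}. Next, \eqref{eq:fb} shows that $q\triangleq p+(I-T_1)z-(I-T_1)Uz$ lies in $T(Uz)$. Finally, $I-T_1$ is nonexpansive by Assumption~\ref{as:2}.
\end{proof}

\begin{theorem}\label{thm:fb}
Suppose Assumption~\ref{as:2} holds and $p$ is Gaussian with covariance $\succeq\sigma^2P$. Fix $\bar z\in\R^m$, $R>0$ and $\delta\in(0,1)$. Let $K$ be a nonempty compact convex set containing $\{z\in\dom T:\norm{z-\bar z}_P\le3R\}$, and let $\kappa>0$ satisfy
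\[
\kappa\ge\frac{C_0\,w(P^{1/2}K)}{\sigma\delta}.
\]
In particular, one may always take $\kappa=3C_0R\sqrt m/(\sigma\delta)$. With probability at least $1-\delta$, the following holds for every starting point $z^0$ and every solution $z^*$ that both lie within $P$-distance $R$ of $\bar z$.
\begin{itemize}
\item[(a)] The plain method satisfies $\norm{z^k-z^*}_P\le\big(1+\frac1{2\kappa^2}\big)^{-k/2}\norm{z^0-z^*}_P$ for all $k\ge0$.
\item[(b)] In the restarted method, no epoch increases the $P$-distance to $z^*$, and every epoch of length $\tau\ge4\kappa$ at least halves it.
\end{itemize}
\end{theorem}
\begin{proof}
Substitute as in Lemma~\ref{lem:fb}, so that $P=I$. By Theorem~\ref{thm:eb}, inequality \eqref{eq:eb} holds with probability at least $1-\delta$. Assume that it does.

By \eqref{eq:fejer}, the ball of radius $2R$ about $z^*$ is invariant under $U$. It is convex and contains $z^0$, so it contains every point generated by either method. It also lies within distance $3R$ of $\bar z$. For $z$ in this ball we therefore have $Uz\in K$, and Lemma~\ref{lem:fb} gives
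\begin{equation}\label{eq:res}
\norm{Uz-z^*}\le\kappa\norm{z-Uz}.
\end{equation}
Inserting \eqref{eq:res} into \eqref{eq:fejer} with $z'=z^*$ proves (a). In an epoch, $\norm{y^j-z^*}\le\norm{z-z^*}$ by induction on $j$, and the same bound holds for the output. By \eqref{eq:res} and \eqref{eq:lieder}, the output is also within $2\kappa\norm{z-z^*}/\tau$ of $z^*$. This proves (b).
\end{proof}

Thus, for $\kappa\ge1$, reducing the distance by a factor $\epsilon\le1/2$ takes $\cO(\kappa^2\log\frac1\epsilon)$ plain iterations, or $\cO(\kappa\log\frac1\epsilon)$ iterations with epochs of length $\lceil4\kappa\rceil$.

\begin{remark}\label{rem:schedule}
Restarting does not require knowledge of $\kappa$. In stage $s=0,1,\ldots$, run $2^{s-j}$ epochs of length $2^j$ for each $j=0,\ldots,s$. Let $2^j$ be the least power of two that is at least $4\kappa$. By (b), stage $s\ge j$ halves the distance at least $2^{s-j}$ times. The stages up to $s$ cost at most $(s+1)2^{s+1}$ iterations. Hence this fixed schedule needs $\cO(k\log k)$ iterations, where $k=2\kappa\log_2\frac1\epsilon$.
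\end{remark}

\subsection{Convergence rate of PG-ADMM}
Let $g$ be proper, closed and convex. The general problem of~\cite{awlm}, with a linear cost displayed, is
\begin{equation}\label{eq:prob}
\min_{\bx,y}\ g(y)+\sum_{i\in\cN}\Phi_i(x_i)-v^\top\bx\qquad\text{s.t.}\quad A_ix_i+B_iy=b_i,\quad i\in\cN .
\end{equation}
Write the constraints as $A\bx+By=b$, and let $\xi(\bx)=\sum_i\xi_i(x_i)$ and $f(\bx)=\sum_if_i(x_i)$. Given penalties $\gamma_i>0$ and stepsizes $0<c_i<(L_i+\gamma_i\norm{A_i}^2)^{-1}$, let $\Lambda=\diag(\gamma_iI)$ and $C=\diag(c_iI)$. PG-ADMM computes
\begin{align*}
x_i^{k+1}&=\prox{c_i\xi_i}\Big(x_i^k-c_i\big[\nabla f_i(x_i^k)-v_i+A_i^\top\big(\lambda_i^k+\gamma_i(A_ix_i^k+B_iy^k-b_i)\big)\big]\Big),\\
y^{k+1}&\in\argmin_y\ g(y)+\ip{\lambda^k,By}+\tfrac12\norm{A\bx^{k+1}+By-b}_\Lambda^2,\\
\lambda^{k+1}&=\lambda^k+\Lambda(A\bx^{k+1}+By^{k+1}-b).
\end{align*}
We assume that the $y$-subproblems have solutions. Let $\psi(\lambda)\triangleq g^*(-B^\top\lambda)$, and define
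\begin{equation}\label{eq:data}
T_0\begin{bmatrix}\bx\\ \lambda\end{bmatrix}\triangleq\begin{bmatrix}\partial\xi(\bx)+A^\top\lambda\\ \partial\psi(\lambda)-A\bx\end{bmatrix},\quad
T_1\begin{bmatrix}\bx\\ \lambda\end{bmatrix}\triangleq\begin{bmatrix}\nabla f(\bx)\\0\end{bmatrix},\quad
P\triangleq\begin{bmatrix}C^{-1}&A^\top\\A&\Lambda^{-1}\end{bmatrix},\quad
p\triangleq\begin{bmatrix}v\\-b\end{bmatrix}.
\end{equation}
This way of writing primal-dual methods comes from~\cite{hy,condat,vu}.

\begin{corollary}\label{cor:admm}
The data \eqref{eq:data} satisfy Assumption~\ref{as:2}. The points $z^k\triangleq(\bx^k,\lambda^{k-1})$ satisfy $z^{k+1}=Uz^k$ for $k\ge1$, and every KKT point $(\bx^*,y^*,\lambda^*)$ of \eqref{eq:prob} gives a solution $z^*=(\bx^*,\lambda^*)$. Hence Theorem~\ref{thm:fb} applies to PG-ADMM, started at $z^1$, whenever $(v,b)$ is a nondegenerate Gaussian vector.
\end{corollary}
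\begin{proof}
For $k\ge1$, the $y$-step gives $-B^\top\lambda^k\in\partial g(y^k)$. Thus $\psi$ is proper, and
\[
\Lambda^{-1}(\lambda^{k-1}-\lambda^k)+A\bx^k-b=-By^k\in\partial\psi(\lambda^k).
\]
The $x$-step gives
\[
C^{-1}(\bx^k-\bx^{k+1})-\nabla f(\bx^k)+v-A^\top(2\lambda^k-\lambda^{k-1})\in\partial\xi(\bx^{k+1}).
\]
After rearranging, these are the two rows of \eqref{eq:fb}. The same relations at a KKT point give $p\in Tz^*$.

The operator $T_0$ is a subdifferential plus a skew-symmetric linear map, so it is maximal monotone. The stepsize rule implies
\begin{equation}\label{eq:step}
Q\triangleq C^{-1}-A^\top\Lambda A\succ\diag(L_iI).
\end{equation}
Hence $P\succ0$, and the upper left block of $P^{-1}$ is $Q^{-1}\preceq\diag(L_i^{-1}I)$. The condition on $T_1$ now follows from $\ip{\nabla f_i(x)-\nabla f_i(x'),x-x'}\ge\norm{\nabla f_i(x)-\nabla f_i(x')}^2/L_i$.
\end{proof}

\subsection{Connections to other methods}
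\emph{Conic programs.} Consider $\min\{-v^\top x:Ax=b,\ x\in\mathcal C\}$ for a closed convex cone $\mathcal C$, such as the positive semidefinite cone. Add independent $N(0,s^2)$ noise to the entries of $v$ and $b$ only. With $c=\gamma=1/(2\norm A)$, the map $U$ is PDHG~\cite{cp}, and $\norm AI\preceq P\preceq3\norm AI$. Start at the origin, and consider primal-dual solutions of Euclidean norm at most $R_0$. Theorem~\ref{thm:fb} holds with
\[
\kappa=\cO\big(\norm AR_0\sqrt m/(s\delta)\big),
\]
where $m$ counts variables and constraints.

\emph{Domains of small width.} If $\xi$ and $\psi$ in \eqref{eq:data} are the indicators of unit simplices, let $K$ be their product. The Sudakov--Fernique inequality gives $w(P^{1/2}K)\le\norm{P^{1/2}}w(K)$. With the same noise and stepsizes, we get $\kappa=\cO(\norm A\sqrt{\log m}/(s\delta))$.

\emph{Douglas--Rachford splitting.} For $\min_x\Phi_1(x)+\Phi_2(x+a)-v^\top x$, this method, which is equivalent to classical two-block ADMM, iterates
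\[
z^+=U_0z-a,\qquad U_0z\triangleq z-\prox{\Phi_1}(z)+\prox{\Phi_2}\big(2\prox{\Phi_1}(z)-z+v+a\big).
\]
Let $a$ and $v$ be independent $N(0,s^2I)$ vectors, and condition on $v+a$. Then $U_0$ is a fixed firmly nonexpansive map, and $p=-a$ is Gaussian with covariance $\frac{s^2}2I$. So Theorem~\ref{thm:fb} applies with $P=I$, $T_0=0$ and $T_1=I-U_0$.

\section{Smoothed Complexity of Distributed Optimization}
\subsection{DPGA and its restarted variant}
Let $d_i$ be the degree of node $i$. Given $\gamma_i>0$, let $\Gamma$ be the Laplacian of $\cG$ with edge weights $\gamma_i\gamma_j/(\gamma_i+\gamma_j)$. Split the function \eqref{eq:pert} into $\tilde\xi_i(x)=\xi_i(x+a_i)$ and $\tilde f_i(x)=f_i(x+a_i)-v_i^\top x$. Fig.~\ref{fig} states DPGA; the dual variable called $p_i$ in~\cite{awlm} is $u_i+s_i$ here. In both variants, a node broadcasts one vector in $\R^n$ per step and stores $\cO(n)$ numbers.

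\begin{figure}[htbp]
\centering
\framebox{\parbox{0.95\columnwidth}{\small
\textbf{Algorithm DPGA}~\cite{awlm}\\
Initialization: $x_i=x^0$,\quad $u_i=0$,\quad $0<c_i<(L_i+\gamma_id_i)^{-1}$,\quad $i\in\cN$\\
One step, at every node $i$:\\
\hspace*{2mm}1. $s_i\gets\sum_j\Gamma_{ij}x_j$\\
\hspace*{2mm}2. $x_i\gets\prox{c_i\tilde\xi_i}\big(x_i-c_i(\nabla\tilde f_i(x_i)+u_i+2s_i)\big)$\\
\hspace*{2mm}3. $u_i\gets u_i+s_i$\\[1mm]
\textbf{Restarted DPGA}, one epoch of length $\tau$\\
Save $(\bar x_i,\bar u_i)\gets(x_i,u_i)$ and perform $\tau$ steps. After step $j<\tau$, set $(x_i,u_i)\gets\frac1{j+1}(\bar x_i,\bar u_i)+\frac j{j+1}(x_i,u_i)$.}}
\caption{DPGA and its restarted variant}\label{fig}
\end{figure}

\subsection{Error bounds for DPGA and the role of topology}
Fix a distance scale $D>0$, a subgradient scale $G>0$ and a relative noise level $\rho\in(0,1]$. In \eqref{eq:pert}, let
\[
a_i\sim N\Big(0,\frac{\rho^2D^2}nI_n\Big),\qquad v_i\sim N\Big(0,\frac{\rho^2G^2}nI_n\Big),\qquad i\in\cN,
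\]
all independent. Like the bounds in~\cite{awlm}, ours depend on the size of a solution and of the subgradients there.

\begin{definition}
The perturbed instance is \emph{$(D,G)$-bounded} if $\sum_i\norm{a_i}^2\le ND^2$ and there are $x^*$ and $\zeta_i^*\in\partial\tilde\Phi_i(x^*)$ such that $\sum_i\zeta_i^*=0$, $\norm{x^*-x^0}\le D$ and $\sum_i\norm{\zeta_i^*}^2\le NG^2$.
\end{definition}

\begin{theorem}\label{thm:dpga}
Suppose Assumption~\ref{as:1} holds, and let $\delta\in(0,1)$. Let $\ell\triangleq\max_ic_i^{-1}$, let $\nu$ be the least positive eigenvalue of $\Gamma$, and define
\[
\Theta\triangleq\frac{\ell D}G+\frac G{\nu D},\qquad R\triangleq\sqrt{8NDG\,\Theta},\qquad\kappa\triangleq17C_0\,\frac{nN\Theta}{\rho\delta}.
\]
With probability at least $1-\delta$, the following holds if the perturbed instance is $(D,G)$-bounded. The current iterate $\bx$ satisfies
\begin{gather*}
\sum_{i\in\cN}\Big(\frac1{c_i}-\gamma_id_i\Big)\norm{x_i-x^*}^2\le4R^2\epsilon^2,\\
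\Big|\sum_{i\in\cN}\big(\tilde\Phi_i(x_i)-\tilde\Phi_i(x^*)\big)\Big|\le G\Big(N\sum_{i\in\cN}\norm{x_i-x^*}^2\Big)^{1/2}+8R^2\epsilon,
\end{gather*}
where $\epsilon=(1+\frac1{2\kappa^2})^{-k/2}$ after $k\ge1$ steps of DPGA, and $\epsilon=2^{-k}$ after $k\ge1$ epochs of length $\lceil4\kappa\rceil$ of restarted DPGA.
\end{theorem}
\begin{proof}
Let $A\triangleq\Gamma^{1/2}\otimes I_n$, viewed as a map onto its range $\mathcal V=\{\lambda:\sum_i\lambda_i=0\}$. Consider the data \eqref{eq:data} on $\R^{nN}\times\mathcal V$ with this $A$, and with $\psi=0$, $\Lambda=I$ and $b=Aa$. The dimension is $m\le2nN$. Since
\[
\frac{\gamma_i\gamma_j}{\gamma_i+\gamma_j}\norm{x_i-x_j}^2\le\gamma_i\norm{x_i}^2+\gamma_j\norm{x_j}^2,
\]
we have $\Gamma\preceq\diag(\gamma_id_i)$. So \eqref{eq:step} holds, and Assumption~\ref{as:2} follows as in Corollary~\ref{cor:admm}. Neither $T$ nor $P$ depends on the noise.

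For $z=(\bx+a,\lambda)$, inclusion \eqref{eq:fb} reads
\[
\lambda^+=\lambda+A\bx,\qquad C^{-1}(\bx-\bx^+)-\nabla\tilde f(\bx)-A^\top(\lambda+2A\bx)\in\partial\tilde\xi(\bx^+).
\]
With $u=A^\top\lambda$, this is one step of DPGA. Likewise, \eqref{eq:epoch} is one epoch of restarted DPGA. Let $\bx^0$ and $\bx^*$ consist of $N$ copies of $x^0$ and $x^*$. The starting point is $z^0=(\bx^0+a,0)$. A solution is $z^*=(\bx^*+a,\lambda^*)$, where $\lambda^*\in\mathcal V$ solves $A^\top\lambda^*=-\zeta^*$, so that $\norm{\lambda^*}^2\le NG^2/\nu$.

Take the deterministic center $\bar z=(\bx^0,0)$. A positive definite $2\times2$ block matrix is at most twice its block diagonal, so $P\preceq2\diag(\ell I,I)$. Hence both $\norm{z^0-\bar z}_P^2$ and $\norm{z^*-\bar z}_P^2$ are at most $2N(4\ell D^2+G^2/\nu)\le R^2$. The covariance of $p=(v,-Aa)$ on $\R^{nN}\times\mathcal V$ is at least
\[
\frac{\rho^2}n\diag(G^2I,\ \nu D^2I)\succeq\sigma^2P,\qquad\text{where }\sigma^2\triangleq\frac{\rho^2DG}{2n\Theta}.
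\]
Since $3R\sqrt m/\sigma\le3\sqrt{32}\,nN\Theta/\rho$, Theorem~\ref{thm:fb} applies with the stated $\kappa$.

The current point has the form $z^+=Uz=(\bx+a,\lambda)$ with $\norm{z-z^*}_P\le2R$, and it satisfies $\norm{z^+-z^*}_P\le2R\epsilon$. The first bound follows from $\norm{z^+-z^*}_P\ge\norm{\bx-\bx^*}_Q$.

For the second bound, take $q\in Tz^+$ from Lemma~\ref{lem:fb}, so that $\norm{q-p}_{P^{-1}}\le4R$. Then $q-p=(\zeta+A^\top\lambda,\,-A\bx)$ for some $\zeta_i\in\partial\tilde\Phi_i(x_i)$. Convexity and $A\bx^*=0$ give
\[
0\le\sum_i\big(\tilde\Phi_i(x_i)-\tilde\Phi_i(x^*)\big)-\ip{\zeta^*,\bx-\bx^*}\le\ip{\zeta-\zeta^*,\bx-\bx^*}=\ip{q-p,z^+-z^*}\le8R^2\epsilon .
\]
It remains to apply the Cauchy--Schwarz inequality to $\ip{\zeta^*,\bx-\bx^*}$.
\end{proof}

To see the effect of the topology, let $\nu_{\cG}$ be the algebraic connectivity of $\cG$, and let $\chi\triangleq d_{\max}/\nu_{\cG}$. Choose $\gamma_i=\gamma\triangleq G/(D\sqrt{d_{\max}\nu_{\cG}})$ and $c_i^{-1}=2(L_i+\gamma d_i)$. Then $\nu=\gamma\nu_{\cG}/2$ and $\Theta\le2L_{\max}D/G+4\sqrt\chi$. Restarted DPGA therefore needs
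\[
\cO\Big(\frac{nN}{\rho\delta}\Big(\frac{L_{\max}D}G+\sqrt\chi\Big)\log\frac1\epsilon\Big)
\]
communication rounds. This tuning is optional. Theorem~\ref{thm:dpga} holds for all penalties, and with the schedule of Remark~\ref{rem:schedule} neither variant uses any global parameter.

\section{Tightness of the Bounds}\label{sec:tight}
We first show that the Gaussian width is the right quantity, already for linear programming.

\begin{theorem}\label{thm:sharp}
Let $K$ be a polytope, and let $T$ be its normal cone operator. Then
\[
\liminf_{t\to\infty}\ t\,\Prob\big(\kappa_{T,K}(Z)>t\big)\ge2\,w(K).
\]
\end{theorem}
\begin{proof}
Here $T^{-1}p$ is the set of maximizers of $\ip{p,\cdot}$ over $K$. For an edge $[z,z']$ of $K$, let $W_{zz'}\triangleq Tz\cap Tz'$. This is a common facet of the cones $Tz$ and $Tz'$, and it is orthogonal to $z-z'$. We have $\ip{z,p}\varphi(p)=-\mathrm{div}(z\varphi(p))$. Applying the divergence theorem on the normal cone of each vertex gives
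\[
w(K)=\sum_{\text{vertices }z}\int_{Tz}\ip{z,p}\varphi(p)\,dp=\sum_{\text{edges }[z,z']}\norm{z-z'}\int_{W_{zz'}}\varphi\,d\mathcal H^{m-1}.
\]
Choose a compact subset of the relative interior of each $W_{zz'}$. Move a point $q$ of this subset in either normal direction, by a positive distance smaller than $\norm{z-z'}/t$, to obtain $p$. For large $t$, one of $z,z'$ lies in $T^{-1}p$, while both lie in $T^{-1}q$. Hence $\kappa_{T,K}(p)>t$. These points $p$ form slabs of thickness $2\norm{z-z'}/t$, which are disjoint for large $t$. Add their measures, let $t\to\infty$, and then let the compact subsets exhaust the facets.
\end{proof}

Every compact convex set contains polytopes of almost the same width. So for every $K$, the tail bound of Theorem~\ref{thm:eb} is optimal up to the value of $C_0$. The next result shows that the iteration counts of Theorem~\ref{thm:fb} are attained as well.

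\begin{theorem}\label{thm:iter}
Let $P=I$, $T_1=0$, $z^0=0$ and $p\sim N(0,\sigma^2I)$.
\begin{itemize}
\item[(a)] Let $K=[-r,r]^m$ and $0<\delta\le1/5$. There is a subdifferential $T_0$ with domain $K$ such that, with probability at least $\delta$, both methods need at least $\frac{w(K)}{4\sigma\delta}\ln\frac r{2\epsilon}$ iterations to come within distance $\epsilon$ of $z^*$, whatever the epoch lengths.
\item[(b)] For $m=2$ and any $R>0$, there is a linear $T_0$ such that $\norm{z^*}\le R$ with probability $1-e^{-2}$, and the plain method needs at least $\frac{R^2}{2\sigma^2}\ln\frac1\epsilon$ iterations to reduce the distance by a factor $\epsilon$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) Let $\theta\triangleq5\sigma\delta/(rm)$, and let $T_0$ be $\theta I$ plus the normal cone operator of $K$. Then $Uz$ is the projection of $(z+p)/(1+\theta)$ onto $K$. Since $\theta r/\sigma\le1$, each event $\theta r/2\le|p_i|\le\theta r$ has probability at least $0.24\,\theta r/\sigma=1.2\delta/m$. So one of them occurs with probability at least $1-e^{-1.2\delta}\ge\delta$.

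For such an index $i$, we have $z_i^*=p_i/\theta$ and $r/2\le|z_i^*|\le r$. The $i$-th coordinate of every iterate stays between $0$ and $z_i^*$. Each evaluation of $U$ divides its error by exactly $1+\theta$. A convex combination cannot have a smaller error than both of its terms. After $k$ evaluations the error is therefore at least $\frac r2e^{-\theta k}$. Finally, $w(K)=rm\sqrt{2/\pi}$ gives $1/\theta\ge w(K)/(4\sigma\delta)$.

(b) Let $T_0$ be $\theta\triangleq2\sigma/R$ times the rotation by a right angle. Then $\norm{z^*}=\norm p/\theta$, and each step divides the distance to $z^*$ by exactly $\sqrt{1+\theta^2}$.
\end{proof}

\begin{remark}
Both perturbations in \eqref{eq:pert} are needed. Run DPGA with $N=2$, $n=1$, $f_i=0$, $\gamma_i=1$, $c_i=1/2$ and $x^0=0$, and let $0<\eta\le1/8$.

Without shifts, take $\xi_1=|x|$, $\xi_2=|x-\eta|$ and any $|v_i|\le1/4$. The first step gives $\bx=(0,\eta)$. The iterate stays there while $|u_i+2s_i-v_i|\le1$. Since $|s_i|=\eta/2$, the consensus violation equals $\eta$ for at least $\lfloor1/\eta\rfloor$ steps.

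Without linear terms, take $\xi_1=\xi_2=\eta|x-1|$ and any $|a_i|\le1/4$. Every solution is at least $3/4$, but $x_1+x_2$ changes by at most $\eta$ per step.

In both cases $\eta$ can be arbitrarily small, so no bound of the form of Theorem~\ref{thm:dpga} holds.
\end{remark}

\section{Conclusion}
The $\cO(1/t)$ rate of linearized ADMM is the correct worst-case rate, but the instances that force it are unstable. After a small Gaussian perturbation of the right-hand side and the linear cost, any convex problem satisfies, with high probability, an error bound whose constant is controlled by a Gaussian width. As a result, PG-ADMM and DPGA converge linearly at a polynomial rate, with their original stepsizes and with arbitrary agent-specific non-smooth terms. The error bound and the general restarted bound are sharp up to absolute constants. We have not determined the sharp dependence of the plain method on the dimension and on $\delta$, nor whether the factors $nN$ and $\sqrt\chi$ in the distributed bound are necessary at the same time.

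\end{document}
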